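\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathsf{R}}

\title{Differential Privacy with Few or Imperfect Random Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Differential privacy} requires randomization, and mechanisms are normally analyzed with an unlimited supply of independent fair bits. Earlier work has shown that fewer bits, or biased bits, can suffice for particular numerical queries. We study both questions for \emph{arbitrary} mechanisms.

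Our tool is the Poisson functional representation of Li and El Gamal~\cite{LE}, together with its private version by Liu, Chen, \"Ozg\"ur and Li~\cite{LCOL,Liu}. These were designed to save communication. We draw the Poisson process once, build it into the mechanism, and leave only a smooth choice among its points to run time. The results are as follows.
\begin{enumerate}
\item Every $(\eps,\delta)$-private mechanism on $N$ inputs can be replaced, at nearly the same privacy and accuracy, by one that reads $\log\log N+\log(1/\delta)+O(1)$ fair bits in expectation. The term $\log(1/\delta)$ is absent under pure privacy.
\item For $d$ counting queries, the number of bits has a threshold at error $\Theta(d/\eps)$. Above it, $(1+o(1))\log d$ bits suffice. Below it, and down to the optimal error, $\Theta(\log(1/\delta))$ bits are necessary and sufficient in the usual range of $\delta$.
\item For every bias $\gamma<1$, every pure private mechanism on finite sets can be made to work with all $\gamma$-Santha--Vazirani sources. The privacy parameter and the failure probability degrade polynomially, with no dependence on the task or its size.
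\end{enumerate}
The constructions are information-theoretic and are not claimed to be computationally efficient.
\end{abstract}

\section{Introduction}

\subsection{Background of Randomness in Differential Privacy}

Differential privacy~\cite{DMNS} asks that the law of the output change little when one record changes. No useful deterministic mechanism has this property. Randomness is therefore a necessary resource, and in large deployments it is a costly one~\cite{GL}. Two questions arise.

The first is \emph{how many} random bits are needed. Canonne, Su and Vadhan~\cite{CSV} showed that $d$ counting queries can be answered with about $\log d$ bits in expectation, at the price of a larger error. Their construction uses the geometry of $\mathbb{R}^d$. It leaves open whether arbitrary mechanisms admit such savings, and how many bits the best accuracy requires.

The second is \emph{how good} the bits must be. A standard model of imperfect randomness is the Santha--Vazirani (SV) source~\cite{SV}, in which an adversary may bias each bit after seeing the earlier ones. No deterministic procedure extracts a nearly fair bit from all such sources, and encryption, commitment and secret sharing cannot be based on them~\cite{DOPS}. Nevertheless, Dodis, L\'opez-Alt, Mironov and Vadhan~\cite{DLMV} answered a low-sensitivity numerical query privately with any SV source. Their mechanism uses the ordering of the real line. To the best of our knowledge, it has remained open whether the same is possible for general tasks.

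\subsection{Poisson Representations Meet Derandomization}

The Poisson functional representation~\cite{LE} attaches random times to the possible outputs and divides each time by the probability of its output. The earliest output is then an exact sample. Two features matter here. First, for a given input only a few outputs are early. Second, under pure privacy, passing to a neighboring input changes every rescaled time by a factor of at most $e^\eps$, \emph{whatever the realization of the process}.

The Poisson private representation~\cite{LCOL,Liu} uses the second feature to choose privately among the early points, in order to compress the output. There the process is drawn afresh at every use, which takes unlimited perfect randomness. We instead fix it in advance. The work lies in serving all inputs at once with this fixed object, and in making the remaining choice with few or biased bits.

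\subsection{Our Contributions}

In Section~\ref{sec:few} we cap the weights of the Poisson private representation and show that one realization derandomizes a whole mechanism (Theorem~\ref{thm:few}). We then give upper and lower bounds for counting queries (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The lower bound holds at constant $\eps$, and shows that any substantial gain in accuracy over pure privacy has to be paid for in random bits.

In Section~\ref{sec:sv} we show that pure differential privacy as a whole can be based on SV sources (Theorem~\ref{thm:sv}). The longer proofs are in the appendices.

\section{Poisson Functional Representation}

\subsection{Notations}

Logarithms and entropies are to base $2$, and $\ln$ is the natural logarithm. We write $a_+=\max\{a,0\}$. The letter $C$ denotes a sufficiently large constant, absolute unless stated otherwise.

The set $\cX$ of inputs carries a symmetric neighbor relation $x\sim x'$. A \emph{mechanism} is a family $P=(P_x)_{x\in\cX}$ of distributions on an output set $\cZ$. It is $(\eps,\delta)$-DP if $P_x(S)\le e^\eps P_{x'}(S)+\delta$ for all $x\sim x'$ and all $S$. It is $\eps$-DP, or \emph{pure}, if this holds with $\delta=0$. A \emph{task} specifies a set $G_x\subseteq\cZ$ of accurate outputs for each $x$. The \emph{failure probability} of $P$ is $\sup_x P_x(\cZ\setminus G_x)$.

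The \emph{randomness complexity} $\R(P)$ is the supremum over $x$ of the least expected number of fair bits needed to sample $P_x$ exactly. Only discrete distributions can be sampled in this way, and Knuth and Yao~\cite{KY} proved that
\begin{equation}\label{eq:ky}
\sup_x H(P_x)\;\le\;\R(P)\;\le\;\sup_x H(P_x)+2 .
\end{equation}

\subsection{Poisson Functional and Private Representations}

Let $\cZ$ be finite. For each $z\in\cZ$, take an independent Poisson process of rate $m$ on $(0,\infty)$, and let $\Pi$ be the set of all resulting points $(z,T)$. Given a distribution $P$ on $\cZ$, the \emph{rescaled time} of $(z,T)$ is $T/P(z)$, which is infinite if $P(z)=0$. By the mapping theorem~\cite{LP}, the finite rescaled times form a Poisson process of rate $m$ whose marks $z$ are i.i.d.\ with law $P$. In particular, for $f\ge0$ with $f(z,\infty)=0$,
\begin{equation}\label{eq:campbell}
\EE\sum_{(z,T)\in\Pi} f\Big(z,\frac{T}{P(z)}\Big)=m\sum_z P(z)\int_0^\infty f(z,t)\,dt .
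\end{equation}

The \emph{Poisson functional representation}~\cite{LE} outputs the mark with the smallest rescaled time. For $m=1$ this is $\arg\min_z E_z/P(z)$ with i.i.d.\ $E_z\sim\mathrm{Exp}(1)$, and the minimum is itself $\mathrm{Exp}(1)$. The \emph{Poisson private representation}~\cite{LCOL} selects a point of rescaled time $t$ with probability proportional to $t^{-\alpha}$, where $\alpha>1$. Its output has law $P$, and it turns an $\eps$-DP mechanism into a $2\alpha\eps$-DP one.

We will use the following form of Bernstein's inequality. Sums run over the points of $\Pi$.

\begin{lemma}\label{lem:bern}
Let $0\le u\le1$ and $|f|\le bu$. Suppose that $\EE\sum u\le M$ and $M\ge8\Lambda/\zeta^2$, where $\Lambda>0$ and $0<\zeta\le1$. Then $\PP\big(\sum f>\EE\sum f+b\zeta M\big)\le e^{-\Lambda}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the intensity measure, so that $\int f^2d\nu\le b^2M$. For $0<\theta<3/b$, the logarithm of the moment generating function of $\sum f-\EE\sum f$ is
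\[
\int(e^{\theta f}-1-\theta f)\,d\nu\le\frac{\theta^2b^2M}{2(1-b\theta/3)} .
\]
The Chernoff bound shows that the deviation exceeds $b(\sqrt{2M\Lambda}+\Lambda/3)$ with probability at most $e^{-\Lambda}$. This quantity is at most $b\zeta M$.
\end{proof}

\subsection{Discussions on Other Existing Techniques}

Fixing a short random list by a union bound over inputs is the idea of Newman's theorem~\cite{New}. It does not apply directly here. Restricting a mechanism to a short list of coin sequences usually gives neighboring inputs different supports, which destroys privacy. Choosing privately from a random list of candidates appears in~\cite{BNS}, by way of the exponential mechanism~\cite{MT}. Feldman and Talwar~\cite{FT} choose privately among pseudorandom seeds to compress local randomizers. The stability of the Poisson representation under a change of distribution is the subject of the Poisson matching lemma~\cite{LA}.

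\section{Differential Privacy with Few Random Bits}\label{sec:few}

\subsection{Related Work}

For $d$ counting queries, Canonne, Su and Vadhan~\cite{CSV} obtain error polynomial in $d$ with $\log d+O(1)$ bits. They also prove a lower bound of $\log d-O(1)$ when the privacy parameters are at most $1/\mathrm{poly}(d)$. Ghentiyala~\cite{Ghe} gives a polynomial-time construction. Both trade accuracy for randomness.

We also recall a 2026 preprint~\cite{GKKM}, which we cite from memory, that reaches error $O(d/\eps)$ for linear queries under pure privacy with $O(\log d)$ bits. Theorem~\ref{thm:upper}(a) should be read as sharpening the leading constant of that bound. Hopkins and Moran~\cite{HM} relate the randomness complexity of statistical tasks to global stability, allowing the sample size to grow. Our transformation keeps the inputs unchanged.

\subsection{Capped Poisson Representation}\label{sec:capped}

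Let $\cX$ and $\cZ$ be finite. Given a mechanism $P$, an exponent $\alpha>1$ and a rate $m$, put $\varphi(t)=\min\{1,t^{-\alpha}\}$ with $\varphi(\infty)=0$. The new mechanism $Q$ is defined as follows.
\begin{enumerate}
\item A realization of $\Pi$ is fixed once and for all. It need not be secret.
\item On input $x$, the point $(z,T)$ receives the weight $w_x(z,T)=\varphi(T/P_x(z))$.
\item A point is selected with probability proportional to its weight, and its mark is output.
\end{enumerate}
The cap spreads the mass over a number of points of order $m$. This makes all the sums that control privacy and accuracy concentrate.

\begin{theorem}[Derandomization of arbitrary mechanisms]\label{thm:few}
Let $\cX$ and $\cZ$ be finite, with $N=|\cX|\ge2$. Let $P$ be $(\eps,\delta)$-DP, where $0<\eps\le1$, and let it have failure probability $\beta$ for some task. For all $\xi,\eta\in(0,1]$ there is a $((1+\xi)\eps,10\delta)$-DP mechanism $Q$ with failure probability at most $\beta+\eta$ and
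\[
\R(Q)\le\log\log N+\log\big(\eta^{-2}+\delta^{-1}\big)+C/\xi .
\]
The term $\delta^{-1}$ is omitted if $\delta=0$. Moreover, the support of $Q_x$ lies in that of $P_x$ for every $x$.
\end{theorem}

The proof is in Appendix~\ref{app:few}. For datasets of $n$ records from a universe $\mathcal U$, the leading term is at most $\log n+\log\log|\mathcal U|$. The size of the output set plays no role.

\begin{remark}\label{rem:sperner}
The leading term is essentially optimal, by the covering argument underlying the lower bound of~\cite{CSV}. Let $\cX=\{0,\dots,n\}^d$, with neighbors at $\ell_\infty$ distance $1$. Call an output accurate if it is within $\ell_\infty$ distance $a<n/2$ of the input. Consider an $\eps$-DP mechanism with failure probability $\beta<1$. Color each $x$ by its most likely accurate output, and let $p(x)$ be the probability of that output.

No color meets two opposite faces of the cube. By Lebesgue's covering theorem, some $d+1$ pairwise neighbors $x_0,\dots,x_d$ have distinct colors. Privacy gives $\sum_i e^{-\eps}p(x_i)\le1$, so $p(x_i)\le e^\eps/(d+1)$ for some $i$. Hence $\R\ge(1-\beta)\log((d+1)e^{-\eps})$. For $\eps=1$ the task is solvable with $n=O(d)$, by Theorem~\ref{thm:upper}(a) below, and then $\log\log N=(1+o(1))\log d$.
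\end{remark}

\subsection{Applications to Counting Queries}

A dataset is now a finite multiset of rows in $\{0,1\}^d$, of any size. Neighbors differ by the insertion of one row. The goal is to approximate the sum of the rows in $\ell_\infty$ norm. With unlimited randomness, the optimal error has order $d/\eps$ under pure privacy~\cite{HT}. It has order $\sqrt{d\log(1/\delta)}/\eps$ under approximate privacy, in the usual range of $\delta$~\cite{SU,DK}. Both errors can be reached with few bits.

\begin{theorem}[Upper bounds]\label{thm:upper}\leavevmode
\begin{enumerate}
\item[(a)] Let $\|\cdot\|$ be a norm on $\mathbb R^d$, and let $f:\cX\to\mathbb R^d$ satisfy $\|f(x)-f(x')\|\le1$ for $x\sim x'$. Here $\cX$ may be infinite. For every $\eps>0$ there is an $\eps$-DP mechanism that is within $40d/\eps$ of $f(x)$ with probability at least $1-2^{-d}$, and has
\[
\R\le\log d+\log\log(2d)+C .
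\]
\item[(b)] Let $d\ge C$, $0<\eps\le1$ and $e^{-\sqrt d}\le\delta\le1/2$. There is an $(\eps,\delta)$-DP mechanism for $d$ counting queries whose error never exceeds $C\sqrt{d\log(1/\delta)}/\eps$, and which has
\[
\R\le\log(d/\delta)+\log\log(2d/\eps)+C .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:upper}. The next result shows that the term $\log(1/\delta)$ cannot be avoided. It applies to mechanisms that see the whole dataset, and is proved in Appendix~\ref{app:lower}.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $0<\eps\le1$ and $0<\delta<\eps/13$. Suppose that an $(\eps,\delta)$-DP mechanism answers $d$ counting queries with error at most $a$, with probability at least $1-\beta$, on every dataset. Then
\[
\R\ge\Big(1-\beta-15\cdot2^{-d/(2a\eps+1)}\Big)\log\frac{\eps}{13\delta} .
\]
\end{theorem}

\begin{corollary}[Accuracy--randomness trade-off]\label{cor:threshold}
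Let $d\ge C$, $0<\eps\le1$ and $e^{-\sqrt d}\le\delta\le(\eps/d)^2$. Let $\R^*(a)$ be the infimum of $\R$ over $(\eps,\delta)$-DP mechanisms for $d$ counting queries that have error at most $a$ with probability at least $9/10$. Then
\begin{align*}
\R^*(a)&=\Theta(\log(1/\delta)) &&\text{if } C\sqrt{d\log(1/\delta)}/\eps\le a\le d/(40\eps),\\
\R^*(a)&\le\log d+\log\log(2d)+C &&\text{if } a\ge40d/\eps .
\end{align*}
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}, since $d/\eps\le\delta^{-1/2}$. For $a\le d/(40\eps)$ and $d\ge20$, we have $d/(2a\eps+1)\ge10$ and $\eps/(13\delta)\ge\delta^{-1/2}$. Theorem~\ref{thm:lower} then gives $\R^*(a)\ge0.44\log(1/\delta)$.
\end{proof}

For example, when $\eps=1$ and $\delta=e^{-\sqrt d}$, a constant-factor change in the error moves the cost from $O(\log d)$ to $\Theta(\sqrt d)$ bits.

\section{Differential Privacy with Imperfect Random Bits}\label{sec:sv}

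\subsection{Related Work}

Dodis et al.~\cite{DLMV} show that privacy under SV sources forces \emph{consistent sampling}. For neighboring inputs, the sets of coin sequences that lead to a given output must nearly coincide. Their mechanism also places these sets inside a common cylinder in which they have constant density. We borrow this principle, and the task is to realize it for an unstructured output set. Dodis and Yao~\cite{DY} prove impossibility results for less structured sources, including most block sources, so some restriction on the source is needed.

\subsection{Problem Formulation}

\begin{definition}[SV source~\cite{SV}]
Let $0\le\gamma<1$. A random bit string is a \emph{$\gamma$-SV source} if each bit, given any values of the earlier bits, equals $1$ with probability between $(1-\gamma)/2$ and $(1+\gamma)/2$.
\end{definition}

Put $\lambda=(1-\gamma)/2$ and $\kappa=-\log(1-\lambda)\in(0,1]$. Given any prefix, the remaining bits again form a $\gamma$-SV source. Any prescribed pattern of the next $j$ bits has conditional probability
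\begin{equation}\label{eq:pattern}
\text{at least }\lambda^j\quad\text{and at most }2^{-\kappa j}.
\end{equation}

A mechanism is now a deterministic function $\mathcal M(x;\omega)$ of the input and a bit string. Following~\cite{DLMV}, privacy and accuracy must hold when $\omega$ is drawn from \emph{any} $\gamma$-SV source. The source may be chosen with knowledge of $\mathcal M$ and of the pair of inputs being compared, but it is the same for both inputs.

Rare outputs are the main obstacle. Suppose that the early bits fall in a region where $x$ and $x'$ behave differently. The adversary can then steer the later bits toward a rare output, and can steer away from it in all other cases. This can multiply a small discrepancy by an unbounded factor.

\subsection{Main Theorem}\label{sec:svscheme}

\begin{theorem}[Privacy from SV sources]\label{thm:sv}
For every $\gamma<1$ there is a constant $C_\gamma$ with the following property. Let $\cX$ and $\cZ$ be finite and let $0<\eta\le1/2$. Suppose that a task has an $\eta^{C_\gamma}$-DP mechanism $P$ with failure probability at most $\eta^{C_\gamma}$. Then there is a function $\mathcal M(x;\omega)$, reading a fixed finite number of bits, that is $\eta$-DP and has failure probability at most $\eta$ under every $\gamma$-SV source.
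\end{theorem}

We describe the scheme here and analyze it in Appendix~\ref{app:sv}. A \emph{seed} consists of independent variables $E_z\sim\mathrm{Exp}(1)$ and independent uniform strings $u_z\in\{0,1\}^{\mathbb N}$, one of each for every $z\in\cZ$. We regard $u_z$ as a path in the binary tree. Let $p(z,z')$ be the length of the common prefix of $u_z$ and $u_{z'}$, which is almost surely finite for $z\ne z'$. Define
\begin{align*}
s_z(x)&=\Big(\log\frac{E_z}{P_x(z)}\Big)_+,\\
\Delta(x)&=\max_{z\ne z'}\Big(p(z,z')-4\max\{s_z(x),s_{z'}(x)\}\Big)_+,\\
\ell_z(x)&=4s_z(x)+\Delta(x).
\end{align*}
Here $s_z(x)=\infty$ if $P_x(z)=0$, and an empty maximum is $0$. Thus $s_z$ is the logarithm of the rescaled time in the Poisson functional representation, cut off at zero. The output $z$ will own the part of its path below depth $\ell_z(x)$. The penalty $\Delta(x)$ prevents two outputs from owning the same node.

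The scheme has integer parameters $L$, $D$ and $t$. It reads four consecutive blocks of bits, whose lengths do not depend on the input.
\begin{enumerate}
\item The first block selects a seed from a fixed finite table.
\item The second block consists of $L$ \emph{mode} bits.
\item The third block consists of $D$ pairs $(f_0,b_0),\dots,(f_{D-1},b_{D-1})$. Let $K$ be the first $k$ with $f_k=1$, if there is one.
\item The last $t$ bits are the binary digits of a number $U\in[0,1)$.
\end{enumerate}
The output is determined by one of two rules.
\begin{itemize}
\item \textbf{Main rule}, used when the mode bits are not all zero. Output the first $z$, in a fixed order, with $\ell_z(x)<L+U$.
\item \textbf{Reserve rule}, used when the mode bits are all zero. If $K$ exists, output the $z$ such that $b_0\cdots b_{K-1}$ is a prefix of $u_z$ and $\ell_z(x)<K-U$.
\end{itemize}
If the applicable rule finds no $z$, the output is a symbol $\perp$, which counts as a failure.

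The main rule supplies accuracy. The reserve rule gives every output that is possible under $P_x$ a guaranteed probability, large enough to absorb its discrepancy between neighbors. Privacy will hold for every seed, so the choice of table affects only accuracy.

\begin{remark}
Fix $\gamma$ and $\eta$, and consider datasets of a fixed size over a finite universe. Applying Theorem~\ref{thm:sv} to the mechanism of~\cite{HT}, rounded and clipped, answers $d$ counting queries with error $O(d)$ under every $\gamma$-SV source. Applying it to the exponential mechanism~\cite{MT} selects among $k$ candidates, with scores of sensitivity one, with error $O(\log k)$. These are the same orders as with perfect randomness.
\end{remark}

\section{Discussion and Conclusion}

A fixed Poisson process turns an arbitrary private mechanism into a choice among few candidates whose scores vary slowly with the input. That choice can be made with very few fair bits. Under pure privacy it can also be made with adversarially biased bits.

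\subsection{Future Directions}

Several questions remain open. First, our mechanisms are nonuniform and may need exponential time and space. Second, for pure counting queries at constant $\eps$, we do not prove that $\log d$ bits are necessary. Remark~\ref{rem:sperner} covers only mechanisms that depend on the dataset through its counts. Third, Theorem~\ref{thm:lower} uses datasets of size exponential in $d$, and a version for polynomial size would be of interest. Finally, we have not optimized the exponent in Theorem~\ref{thm:sv}, and that theorem does not cover approximate privacy.

\appendix

\section{Proofs for Section~\ref{sec:few}}

\subsection{Proof of Theorem~\ref{thm:few}}\label{app:few}

Use the construction of Section~\ref{sec:capped} with
\[
\alpha=1+\frac\xi2,\qquad \zeta=\min\Big\{\frac{\xi}{14},\frac\eta4\Big\},\qquad \Lambda=\ln(8N^2),\qquad \mu=8\Lambda(\zeta^{-2}+\delta^{-1}),
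\]
omitting $\delta^{-1}$ if $\delta=0$. Choose the rate $m$ so that $m\int_0^\infty\varphi=m\alpha/(\alpha-1)=\mu$. Write $W_x=\sum w_x$, and let $B_x$ be the total weight $w_x$ of the points with marks outside $G_x$. By~\eqref{eq:campbell},
\[
\EE W_x=\mu,\qquad \EE B_x\le\beta\mu,\qquad
\EE\sum w_x\ln\frac1{w_x}=m\int_1^\infty\alpha t^{-\alpha}\ln t\,dt=\frac{2\mu}{\xi}.
\]

Put $A=e^{\alpha\eps}$, so that $A-1\le3.5\eps$. For $x\sim x'$, define on each point
\[
e_{xx'}=(w_x-Aw_{x'})_+,\qquad c_{xx'}=w_{x'}-w_x-e_{x'x}+e_{xx'}.
\]
Since $\varphi(t/e^\eps)\le A\varphi(t)$, we have
\[
e_{xx'}(z,T)\le\Big(\varphi\Big(\frac{T}{P_x(z)}\Big)-\varphi\Big(\frac{T}{e^\eps P_{x'}(z)}\Big)\Big)_+ .
\]
As $\varphi$ is monotone, the difference on the right does not change sign as $T$ varies. Integrating over $T$ and summing over $z$ gives
\[
\EE\sum e_{xx'}\le\mu\sum_z\big(P_x(z)-e^\eps P_{x'}(z)\big)_+\le\delta\mu .
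\]
If $\delta=0$, then $e_{xx'}$ vanishes identically.

If $w_{x'}\ge w_x$, then $c_{xx'}=\min\{w_{x'},Aw_x\}-w_x$. Otherwise $c_{xx'}=w_{x'}-\min\{w_x,Aw_{x'}\}$. In both cases $|c_{xx'}|\le(A-1)w_x$. Since $\EE W_x=\EE W_{x'}$, we also have $\EE\sum c_{xx'}\le\delta\mu$.

By Lemma~\ref{lem:bern}, each of the following inequalities fails with probability at most $e^{-\Lambda}$:
\begin{gather}
W_x\ge(1-\zeta)\mu,\qquad W_x\le(1+\zeta)\mu,\qquad B_x\le(\beta+\zeta)\mu,\qquad
\sum c_{xx'}\le\delta\mu+(A-1)\zeta\mu,\label{eq:good1}\\
\sum w_x\ln\frac1{w_x}\le\frac{4\mu}\xi,\qquad \sum e_{xx'}\le2\delta\mu.\label{eq:good2}
\end{gather}
For~\eqref{eq:good1}, take $u=w_x$ and $M=\mu$. For~\eqref{eq:good2}, take $u=f$ and replace $\zeta$ by $1$, with $M=2\mu/\xi$ and $M=\delta\mu$ respectively. There are at most $4N+2N^2\le4N^2$ inequalities, so some realization of $\Pi$ satisfies them all. Fix it, and note that $\mu/2\le W_x\le2\mu$.

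\emph{Accuracy.} The failure probability is at most $(\beta+\zeta)/(1-\zeta)\le\beta+4\zeta\le\beta+\eta$. Points with $P_x(z)=0$ have weight zero, which gives the claim about supports.

\emph{Randomness.} The output is a function of the selected point. Therefore
\[
H(Q_x)\le\log W_x+\frac1{W_x}\sum w_x\log\frac1{w_x}\le\log(2\mu)+\frac{12}{\xi}.
\]
Also $\log\mu\le\log\log N+\log(\eta^{-2}+\delta^{-1})+2\log(1/\xi)+C$. The bound on $\R(Q)$ follows from~\eqref{eq:ky}.

\emph{Privacy.} For $x\sim x'$,
\[
W_{x'}-W_x=\sum c_{xx'}+\sum e_{x'x}-\sum e_{xx'}\le3\delta\mu+(A-1)\zeta\mu .
\]
Hence $W_{x'}/W_x\le1+6\delta+\xi\eps/2$. Let $S\subseteq\cZ$. If $AQ_{x'}(S)\ge1$, there is nothing to prove. Otherwise
\[
Q_x(S)\overset{(a)}{\le}AQ_{x'}(S)\frac{W_{x'}}{W_x}+\frac{2\delta\mu}{W_x}
\overset{(b)}{\le}A\Big(1+\frac{\xi\eps}2\Big)Q_{x'}(S)+10\delta
\le e^{(1+\xi)\eps}Q_{x'}(S)+10\delta,
\]
where (a) uses $w_x\le Aw_{x'}+e_{xx'}$, and (b) uses $AQ_{x'}(S)<1$ and $W_x\ge\mu/2$. \qed

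\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

\emph{Part (a).} Here the Poisson process is placed directly in $\mathbb R^d$, and distance plays the role of rescaled time. The point set is a random periodic covering in the manner of Erd\H{o}s and Rogers~\cite{ER}. The weights are a capped version of those in~\cite{HT}.

By Auerbach's lemma, we may choose coordinates with $\|v\|_\infty\le\|v\|\le\|v\|_1$. Take a Poisson process on $[0,8)^d$ whose intensity is $M$ divided by the volume of the unit ball. Extend it periodically to a set $\mathcal Y\subset\mathbb R^d$. Let $n(c,s)$ be the number of points of $\mathcal Y$ within distance $s$ of $c$. For $s\le3$, this is a Poisson variable with mean $Ms^d$.

For every $c$ in the grid $d^{-2}\mathbb Z^d$, we require
\[
n\Big(c,1-\frac1{2d}\Big)\ge\frac M4,\qquad n\Big(c,1+\frac jd\Big)\le2Me^j\quad(j=1,\dots,d+1).
\]
The first count has mean at least $M/2$, and the second has mean at most $Me^j$. So each requirement fails with probability at most $e^{-M/16}$. Up to periodicity there are $(d+2)(8d^2)^d$ requirements. With $M=Cd\log(2d)$, some realization satisfies all of them. Fix it.

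Every $c\in\mathbb R^d$ is within $1/(2d)$ of the grid. Hence $n(c,1)\ge M/4$, and $n(c,1+j/d)\le2Me^{j+1}$ for $0\le j\le d$. For $j>d$, a ball of radius $1+j/d$ can be covered by at most $(3+2j/d)^d\le e^{2j}$ unit balls. Consequently
\[
n(c,1+j/d)\le2Me^{2j+1}\qquad\text{for all $c\in\mathbb R^d$ and all integers $j\ge0$.}
\]

Given $c$, select $Y\in\mathcal Y$ with probability proportional to $\exp(-4d(\|Y-c\|-1)_+)$. The total weight is at least $M/4$. So the integer $J=\lceil d(\|Y-c\|-1)_+\rceil$ satisfies
\[
\PP(J=j)\le\frac{2Me^{2j+1}e^{-4(j-1)}}{M/4}=8e^{5-2j}.
\]
It follows that $H(Y)\le H(J)+\EE\log n(c,1+J/d)\le\log M+C$. It also follows that
\[
\PP(\|Y-c\|>5)\le\PP(J>d+3)\le2^{-d}.
\]

Take $c=\eps f(x)/(8d)$ and output $8dY/\eps$. Passing to a neighbor changes every weight, and hence their sum, by a factor of at most $e^{\eps/2}$. The mechanism is therefore $\eps$-DP. Its error is at most $40d/\eps$ whenever $\|Y-c\|\le5$, and~\eqref{eq:ky} bounds $\R$.

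\medskip
\emph{Part (b).} We use the following theorem of Dagan and Kur~\cite{DK}. Let $0<\eps\le1$ and $\exp(-d/(\log^2d\,\log^4\log d))\le\delta\le1/2$. Then there is a noise vector, always of $\ell_\infty$ norm $O(\sqrt{d\log(1/\delta)}/\eps)$, whose addition to $d$ queries of sensitivity one is $(\eps,\delta)$-DP.

Apply this with parameters $(\eps/2,\delta/10)$ and round the noise. We obtain a random $V\in\mathbb Z^d$ and an integer $b=O(\sqrt{d\log(1/\delta)}/\eps)$ with $\|V\|_\infty\le b$. The map $c\mapsto c+V$ is $(\eps/2,\delta/10)$-DP on $\mathbb Z^d$, with neighbors at $\ell_\infty$ distance one.

Let $q=2b+3$, so that $q\le Cd/\eps$. Reduction modulo $q$ gives a mechanism with the same privacy on the finite torus $(\mathbb Z/q\mathbb Z)^d$. Theorem~\ref{thm:few}, with $\xi=\eta=1$ and $N=q^d$, gives an $(\eps,\delta)$-DP mechanism $Q$ on the torus with
\[
\R(Q)\le\log(d\log q)+\log(1/\delta)+C .
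\]
By the statement about supports, its output is always within distance $b$ of its input on the torus.

For a dataset with counts $c$, sample $z$ from $Q_{c\bmod q}$ and output the representative of $z$ within distance $b$ of $c$. Let $c'$ be the counts of a neighbor. On both datasets, the output is the unique representative of $z$ in $c+\{-b-1,\dots,b+1\}^d$. This is the same post-processing of $z$ in the two cases, so privacy is preserved. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

The idea is that outputs of probability well above $\delta/\eps$ behave as under pure privacy. A volume argument then shows that such outputs can carry little mass.

We may assume that every output distribution $P_h$ is discrete. Identify a dataset with its histogram $h$, a vector of nonnegative integers indexed by $\{0,1\}^d$. Let $c(h)\in\mathbb Z^d$ be its counts. Let $\mathcal H_n$ be the set of histograms whose entries are all less than $n$. Put
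\[
r=\lceil1/\eps\rceil,\qquad \tau=13\delta/\eps,\qquad \theta=2^{-d/(2a\eps+1)},
\]
and define
\[
f_z(h)=P_h(z)\,\mathbf 1\{\|z-c(h)\|_\infty\le a,\ P_h(z)\ge\tau\}.
\]

Every $v\in\{0,\dots,r\}^d$ is a sum of $r$ rows. Fix such a multiset of rows $h_v$. Since $r\eps\le2$, applying privacy $r$ times gives $P_h(z)\le e^2P_{h+h_v}(z)+(e^2-1)\delta/\eps$. The last term is less than $\tau/2$, and $2e^2<15$. Therefore
\begin{equation}\label{eq:group}
P_{h+h_v}(z)\ge f_z(h)/15 .
\end{equation}

Fix $z$, and let $g(c)$ be the sum of $f_z(h)$ over all $h\in\mathcal H_n$ with $c(h)=c$. The function $g$ is supported in a box with at most $2a+1$ integer points per side. We claim that
\begin{equation}\label{eq:dilate}
\sum_{c\in\mathbb Z^d}\ \max_{v\in\{0,\dots,r\}^d}g(c-v)\ \ge\ \Big(1+\frac r{2a+1}\Big)^d\sum_cg(c)\ \ge\ \theta^{-1}\sum_cg(c).
\end{equation}
In one dimension, each nonempty superlevel set of $g$ has at most $2a+1$ points. It gains at least $r$ points when $\{0,\dots,r\}$ is added to it. Integrating over the levels proves the first inequality for $d=1$. Applying this to each coordinate in turn proves it in general. The second inequality uses $r/(2a+1)\ge1/(2a\eps+1)$, and $1+y\ge2^y$ for $0\le y\le1$.

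For each $v$, the map $h\mapsto h+h_v$ is an injection from $\mathcal H_n$ to $\mathcal H_{n+r}$ that adds $v$ to the counts. By~\eqref{eq:group}, for every $c$,
\[
\sum_{h'\in\mathcal H_{n+r}:\ c(h')=c}P_{h'}(z)\ \ge\ \frac1{15}\max_vg(c-v).
\]
Sum over $c$, use~\eqref{eq:dilate}, and then sum over $z$. This gives
\[
|\mathcal H_{n+r}|\ \ge\ \frac1{15\theta}\sum_{h\in\mathcal H_n}\sum_zf_z(h).
\]
Hence some $h$ satisfies $\sum_zf_z(h)\le15\theta(1+r/n)^{2^d}$. For this $h$, the accurate outputs of probability less than $\tau$ have total mass at least $1-\beta-15\theta(1+r/n)^{2^d}$. So $H(P_h)$ is at least this quantity times $\log(1/\tau)$. Let $n\to\infty$ and apply~\eqref{eq:ky}. \qed

\section{Proofs for Section~\ref{sec:sv}}\label{app:sv}

\subsection{Selecting a Seed with Biased Bits}

\begin{lemma}\label{lem:table}
Let $\nu$ be a probability distribution on seeds, and let $0<b<1$. For each $x$ in a finite set $\cX$, let $F_x$ be a set of seeds with $\nu(F_x)\le b$. Then there is a finite table of seeds, indexed by the bit strings of some fixed length, with the following property. For every $x$ and every $\gamma$-SV source, the selected seed lies in $F_x$ with probability at most $12b^{\kappa/2}$.
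\end{lemma}

\begin{proof}
Put $b_j=b^{2^j}$, and choose $J$ with $b_J<1/|\cX|$. Let $k_j$ be the largest power of two not exceeding $b_j^{-1/2}$. Build a tree of height $J$ in which each node of height $j+1$ has $k_j$ children. Place independent samples from $\nu$ at the leaves.

Fix $x$. Call a leaf \emph{bad} if its seed lies in $F_x$. Call an internal node bad if at least four of its children are bad. By induction, a node of height $j$ is bad with probability at most $b_j$, since $(k_jb_j)^4\le b_j^2=b_{j+1}$. By the union bound, there is a choice of leaves for which the root is not bad for any $x$. Fix this choice.

Use the source to walk from the root to a leaf, spending $\log k_j$ bits at height $j+1$. By~\eqref{eq:pattern}, a node of height $j+1$ that is not bad leads to a bad child with probability at most $3k_j^{-\kappa}\le6b_j^{\kappa/2}$. So the walk ends at a bad leaf with probability at most $6\sum_{j\ge0}y^{2^j}$, where $y=b^{\kappa/2}$. This is at most $12y$ if $y\le1/2$. For larger $y$ the claim is trivial.
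\end{proof}

The table may be taken inside any set of seeds of probability one. In particular, we may assume that the strings $u_z$ within each seed are distinct.

\subsection{Proof of Theorem~\ref{thm:sv}}

Write $\eps=\beta=\eta^{C_\gamma}$, and set
\[
L=\big\lceil16\kappa^{-1}\log(31/\eta)\big\rceil,\qquad \rho=12\eps .
\]
Since $\eta\le1/2$, we have $L=O_\gamma(\log(1/\eta))$. Take $C_\gamma$ large enough that $\beta\le2^{-L}$, $\rho\le1$ and
\begin{equation}\label{eq:choice}
2^{L+5}\lambda^{-(3L+8)}\rho^\kappa\le\eta .
\end{equation}
Choose $t$ with $2^{-t}\le\rho$. Once the table has been fixed, choose $D$ to exceed by at least $4$ every finite value of $\ell_z(x)$, over all its seeds and all $x$ and $z$.

\paragraph{Basic properties.} The following hold for every seed.
\begin{enumerate}
\item[(P1)] If $x\sim x'$, then $\ell_z(x)$ and $\ell_z(x')$ are both infinite or differ by at most $\rho$. Indeed, $s_z$ changes by at most $\eps\log e$, and $\Delta$ changes by at most $4\eps\log e$.
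\item[(P2)] If $z\ne z'$, then $\max\{\ell_z(x),\ell_{z'}(x)\}\ge p(z,z')$. This is immediate from the definition of $\Delta$. So for each integer $k$, the outputs with $\ell_z(x)<k$ have distinct prefixes of length $k$, and there are at most $2^k$ of them. In particular, the reserve rule finds at most one $z$.
\item[(P3)] Given all earlier bits, $U$ lies in any given closed interval of length at most $\rho$ with probability at most $4\rho^\kappa$. To see this, choose $j\le t$ with $2^{-j-1}<\rho\le2^{-j}$. The interval meets at most two half-open dyadic intervals of length $2^{-j}$. By~\eqref{eq:pattern}, each has probability at most $(2\rho)^\kappa$.
\end{enumerate}

\paragraph{Accuracy.} Fix $x$, and call a seed \emph{good for $x$} if
\begin{enumerate}
\item[(i)] $\Delta(x)\le L/2$;
\item[(ii)] some $z$ has $4s_z(x)<L/2$;
\item[(iii)] every $z$ with $4s_z(x)<L+1$ lies in $G_x$.
\end{enumerate}
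For a good seed, some $z$ has $\ell_z(x)<L$. The main rule then finds an output, and that output is accurate by (iii).

We bound the probability that a random seed is not good. Since $E_z$ has density at most one,
\[
\EE\,2^{-2s_z(x)}\le\int_0^\infty\min\{1,(P_x(z)/y)^2\}\,dy=2P_x(z).
\]
Also $\PP(p(z,z')>y)\le2^{-y}$ for $y\ge0$, independently of the variables $E_z$. Therefore
\[
\PP(\Delta(x)>L/2)\le2^{-L/2}\sum_{z\ne z'}\EE\,2^{-2s_z(x)}\;\EE\,2^{-2s_{z'}(x)}\le4\cdot2^{-L/2}.
\]
Condition (ii) fails with probability $\exp(-2^{L/8})$, because $\min_zE_z/P_x(z)\sim\mathrm{Exp}(1)$. Condition (iii) fails with probability at most
\[
\sum_{z\notin G_x}2^{(L+1)/4}P_x(z)\le2^{(L+1)/4}\beta\le2^{(1-3L)/4}.
\]
The three bounds sum to at most $b=6\cdot2^{-L/8}$, which is less than $1$.

Take the table given by Lemma~\ref{lem:table}, with $F_x$ the set of seeds that are not good for $x$. The reserve rule is used with probability at most $2^{-\kappa L}$. Under every $\gamma$-SV source, the failure probability is thus at most
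\[
12b^{\kappa/2}+2^{-\kappa L}\le31\cdot2^{-\kappa L/16}\le\eta .
\]

\paragraph{Privacy.} Fix a $\gamma$-SV source and neighbors $x\sim x'$. Condition on the first block of bits. This fixes the seed, and the remaining bits still form a $\gamma$-SV source. It suffices to prove privacy under this conditioning. We run the mechanism on $x$ and $x'$ with the same bits, and call the outputs $Z$ and $Z'$. Let $\mathsf{Res}$ be the event that the reserve rule is used. This event does not depend on the input.

\emph{Step 1: the main rule rarely distinguishes $x$ from $x'$.} If its outputs differ, then $L+U$ lies between $\ell_z(x)$ and $\ell_z(x')$ for some $z$. By (P1), such a $z$ has $\ell_z(x)<L+2$. By (P2) there are at most $2^{L+2}$ such outputs. By (P3),
\begin{equation}\label{eq:main}
\PP(\mathsf{Res}^c,\ Z\ne Z')\le2^{L+4}\rho^\kappa .
\end{equation}

\emph{Step 2: the reserve rule has small relative discrepancy.} An output with infinite $\ell_z$ occurs on neither input. For any other $z$, let $k=\lfloor\min\{\ell_z(x),\ell_z(x')\}\rfloor$. Both values lie in $[k,k+2)$. Let $A_z$ be the event that the mode bits are all zero, $f_0=\dots=f_{k-1}=0$, and $b_0\cdots b_{k-1}$ is a prefix of $u_z$. This event prescribes exactly the next $L+2k$ bits.

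If the reserve rule outputs $z$ on either input, then $K>k$, and so $A_z$ occurs. If it outputs $z$ on only one input, then in addition $K-U$ lies between $\ell_z(x)$ and $\ell_z(x')$. Both $A_z$ and $K$ are determined before $U$ is read. So (P3) gives
\[
\PP(\mathsf{Res},\ Z=z,\ Z'\ne z)\le4\rho^\kappa\,\PP(A_z).
\]
On the other hand, given $A_z$, one pattern of the next seven bits follows $u_z$ for three more steps and then stops. This makes $K=k+3$, so $K-U>k+2$, and the output is $z$ on both inputs. Hence
\begin{equation}\label{eq:floor}
\PP(Z'=z)\ge\lambda^7\,\PP(A_z)\ge\lambda^{L+2k+7}.
\end{equation}
Combining the last two displays,
\begin{equation}\label{eq:reserve}
\PP(\mathsf{Res},\ Z=z,\ Z'\ne z)\le4\lambda^{-7}\rho^\kappa\,\PP(Z'=z).
\end{equation}
The same holds with the roles of $x$ and $x'$ exchanged.

\emph{Step 3: outputs $z\in\cZ$.} The main rule can output $z$ on $x$ only if $\ell_z(x)<L+1$. In that case $k\le L$, and~\eqref{eq:floor} gives $\PP(Z'=z)\ge\lambda^{3L+7}$. Thus, in all cases, \eqref{eq:main} and~\eqref{eq:reserve} give
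\[
\PP(Z=z,\ Z'\ne z)\le\big(2^{L+4}\lambda^{-(3L+7)}+4\lambda^{-7}\big)\rho^\kappa\,\PP(Z'=z)\le\eta\,\PP(Z'=z),
\]
where the last inequality is by~\eqref{eq:choice}.

\emph{Step 4: the output $\perp$.} If the mode bits are all zero and $f_0=1$, then $K=0$ and the output is $\perp$. So $\PP(Z'={\perp})\ge\lambda^{L+1}$. Sum~\eqref{eq:reserve} over $z$, with the roles of $x$ and $x'$ exchanged, and add~\eqref{eq:main}. By~\eqref{eq:choice},
\[
\PP(Z={\perp},\ Z'\ne{\perp})\le\big(2^{L+4}+4\lambda^{-7}\big)\rho^\kappa\le\eta\,\PP(Z'={\perp}).
\]

Steps 3 and 4 show that $\PP(Z=z)\le(1+\eta)\PP(Z'=z)\le e^\eta\PP(Z'=z)$ for every $z\in\cZ\cup\{\perp\}$. Averaging over the first block of bits shows that $\mathcal M$ is $\eta$-DP. \qed

\begin{thebibliography}{99}

\bibitem{BNS} A.~Beimel, K.~Nissim, and U.~Stemmer. Characterizing the sample complexity of private learners. In \emph{ITCS}, 2013.

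\bibitem{CSV} C.~L. Canonne, F.~E. Su, and S.~P. Vadhan. The randomness complexity of differential privacy. In \emph{ITCS}, 2025.

\bibitem{DK} Y.~Dagan and G.~Kur. A bounded-noise mechanism for differential privacy. In \emph{COLT}, 2022.

\bibitem{DLMV} Y.~Dodis, A.~L\'opez-Alt, I.~Mironov, and S.~Vadhan. Differential privacy with imperfect randomness. In \emph{CRYPTO}, 2012.

\bibitem{DOPS} Y.~Dodis, S.~J. Ong, M.~Prabhakaran, and A.~Sahai. On the (im)possibility of cryptography with imperfect randomness. In \emph{FOCS}, 2004.

\bibitem{DY} Y.~Dodis and Y.~Yao. Privacy with imperfect randomness. In \emph{CRYPTO}, 2015.

\bibitem{DMNS} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem{ER} P.~Erd\H{o}s and C.~A. Rogers. Covering space with convex bodies. \emph{Acta Arithmetica}, 7:281--285, 1962.

\bibitem{FT} V.~Feldman and K.~Talwar. Lossless compression of efficient private local randomizers. In \emph{ICML}, 2021.

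\bibitem{GL} S.~L. Garfinkel and P.~Leclerc. Randomness concerns when deploying differential privacy. In \emph{WPES}, 2020.

\bibitem{Ghe} S.~Ghentiyala. Efficient derandomization of differentially private counting queries. Preprint, 2025.

\bibitem{GKKM} S.~Ghentiyala, P.~Kamath, R.~Kumar, and P.~Manurangsi. Overcoming the randomness-utility trade-off in answering differentially private linear queries. Preprint, 2026. Cited from memory; bibliographic details unverified.

\bibitem{HT} M.~Hardt and K.~Talwar. On the geometry of differential privacy. In \emph{STOC}, 2010.

\bibitem{HM} M.~Hopkins and S.~Moran. The role of randomness in stability. In \emph{ICML}, 2025.

\bibitem{KY} D.~E. Knuth and A.~C. Yao. The complexity of nonuniform random number generation. In \emph{Algorithms and Complexity: New Directions and Recent Results}. Academic Press, 1976.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

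\bibitem{LA} C.~T. Li and V.~Anantharam. A unified framework for one-shot achievability via the Poisson matching lemma. \emph{IEEE Trans. Inf. Theory}, 67(5):2624--2651, 2021.

\bibitem{LE} C.~T. Li and A.~El~Gamal. Strong functional representation lemma and applications to coding theorems. \emph{IEEE Trans. Inf. Theory}, 64(11):6967--6978, 2018.

\bibitem{Liu} Y.~Liu. \emph{One-Shot Coding and Applications}. PhD thesis, The Chinese University of Hong Kong, 2025. arXiv:2511.19556.

\bibitem{LCOL} Y.~Liu, W.-N. Chen, A.~\"Ozg\"ur, and C.~T. Li. Universal exact compression of differentially private mechanisms. In \emph{NeurIPS}, 2024.

\bibitem{MT} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.

\bibitem{New} I.~Newman. Private vs.\ common random bits in communication complexity. \emph{Information Processing Letters}, 39(2):67--71, 1991.

\bibitem{SV} M.~Santha and U.~V. Vazirani. Generating quasi-random sequences from semi-random sources. \emph{J. Comput. Syst. Sci.}, 33(1):75--87, 1986.

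\bibitem{SU} T.~Steinke and J.~Ullman. Between pure and approximate differential privacy. \emph{Journal of Privacy and Confidentiality}, 7(2), 2016.

\end{thebibliography}

\end{document}
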